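# The Laurent phenomenon for quivers with 2-cycles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Liu, Mou and Pan defined cluster algebras for quivers with oriented 2-cycles and conjectured that they have the Laurent property. We disprove this conjecture and determine exactly when the property holds, for any rule governing the 2-cycles. It holds if and only if an associated piecewise-linear root system is positive. In that case the cluster variables are cluster monomials of an ordinary cluster algebra whose vertices are roots. Hence Laurentness implies positivity, sign-coherence and a Caldero–Chapoton formula. As an application, we prove positivity of cluster characters of reachable rigid objects in 2-Calabi–Yau categories without loops, removing the usual hypothesis that there are no 2-cycles.

## 1. Introduction

### 1.1. The problem

Let $\mathbb T_n$ be the $n$-regular tree, with the edges at each vertex labelled $1,\dots,n$. Attach to each vertex $t$ a finite loop-free quiver $Q_t$ on $\{1,\dots,n\}$. Let $p^t_{ij}$ be the number of arrows $i\to j$, and let $B_t$ be the matrix with entries $b^t_{ij}=p^t_{ij}-p^t_{ji}$. When discussing an edge from $t$ to $t'$ labelled $k$, we omit $t$ and use primes for the data at $t'$.

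We call $(Q_t)$ a **pattern** if, for every such edge,

$$p'_{ik}=p_{ki},\qquad p'_{ki}=p_{ik},\qquad b'_{ij}=b_{ij}+p_{ik}p_{kj}-p_{jk}p_{ki}\quad(i,j\ne k).\tag{1}$$

This is quiver mutation with no prescription for the number of 2-cycles between $i$ and $j$. Fomin–Zelevinsky mutation deletes all 2-cycles. The mutation of [LLMP] deletes those lying in a chosen *homotopy* $H$ (see §6).

Given a semifield $(\mathbb P,\oplus,\cdot)$, clusters $\mathbf x_t$ and coefficient tuples $\mathbf y_t$ mutate as in [LLMP, §5]:

$$x_kx'_k=\frac{y_k\prod_i x_i^{p_{ik}}+\prod_i x_i^{p_{ki}}}{1\oplus y_k},\qquad x_i'=x_i\quad(i\neq k),\tag{2}$$

$$y'_k=y_k^{-1},\qquad y'_i=y_i\,y_k^{p_{ki}}(1\oplus y_k)^{b_{ik}}\quad(i\ne k).\tag{3}$$

*Principal coefficients at $s$* means that $\mathbb P$ is the tropical semifield on the entries of $\mathbf y_s$. A pattern is **Laurent** if $x_{i,t}\in\mathbb{ZP}[\mathbf x_s^{\pm1}]$ for all $\mathbb P,i,s,t$.

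### 1.2. Previous results

Without 2-cycles, the Laurent property is due to Fomin–Zelevinsky [FZ1] and positivity to Lee–Schiffler [LS]. Sign-coherence and the general Caldero–Chapoton formula are due to Derksen–Weyman–Zelevinsky [DWZ].

With 2-cycles, the monomials in (2) have common factors and the proof in [FZ1] breaks down. To my knowledge, the best general result is [LLMP, Theorem 5.8]. It gives Laurentness and positivity when $(Q,H)$ has a globally weakly admissible covering, so that the pattern is a folding of an ordinary one. Such foldings were also studied in [PS, Ka], and three examples were categorified in [LP].

Problem 6.1 of [LLMP] conjectures Laurentness for every $(Q,H)$. That paper also leaves open sign-coherence and a Caldero–Chapoton formula.

On the categorical side, Palu's cluster character [Pa] allows 2-cycles. Grabowski–Pressland [GP] develop $g$- and $c$-vectors in their presence. They identify cluster characters with cluster variables when there are neither loops nor 2-cycles.

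### 1.3. New results

To an edge labelled $k$ we attach a map $\alpha\mapsto\alpha'$ on $\mathbb Z^n$. It fixes $\mathbb Ze_k$ pointwise. On every other vector it changes only the $k$-th coordinate:

$$\alpha'_k=-\alpha_k+\min\Big(\sum_i p_{ik}\alpha_i,\ \sum_i p_{ki}\alpha_i\Big).\tag{4}$$

By (1), this map is the same at both ends of the edge. It is an involution and preserves the gcd of the coordinates.

A **root** is a family $\alpha=(\alpha^t)_{t\in\mathbb T_n}$ of vectors related by these maps, such that some $\alpha^t$ is a standard basis vector. Thus a root is determined by any one of its values, and all its values are primitive. It is **positive** if $\alpha^t\in\mathbb N^n$ for all $t$, where $\mathbb N=\mathbb Z_{\ge0}$.

**Theorem A.** *For any pattern, the following are equivalent.*

- (a) *The pattern is Laurent.*
- (b) *For every $s$, all cluster variables with principal coefficients at $s$ lie in $\mathbb Q[\mathbf x_s^{\pm1},\mathbf y_s^{\pm1}]$.*
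- (c) *Every root is positive.*
- (d) *$x_{i,t}\in\mathbb{NP}[\mathbf x_s^{\pm1}]$ for all $\mathbb P,i,s,t$.*

The main step is a factorization $x_{i,t}=\prod_\alpha X_{\alpha,t}^{\alpha^t_i}$, in which the $X_{\alpha,t}$ form a cluster of an ordinary cluster algebra (Theorem 4.1). It also gives the basic structure theory.

**Theorem B.** *Consider a Laurent pattern with principal coefficients at $t_0$.*

1. *Every cluster monomial is given by the Caldero–Chapoton formula (10). Its $F$-polynomial has constant term $1$.*
2. *The $g$-vectors of each cluster are sign-coherent, and so is each $c$-vector. At every vertex, the $g$- and $c$-vectors form dual bases of $\mathbb Z^n$.*
3. *Distinct cluster monomials have distinct $g$-vectors and are linearly independent over $\mathbb{ZP}$.*
4. *A cluster determines its coefficients and its quiver, including the 2-cycles.*

The modules in (10) live on an auxiliary quiver of roots, rather than on $Q_{t_0}$.

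For connected $Q$, call $\pi_1(Q)/H$ the *group* of $(Q,H)$.

**Theorem C.**

1. *The Laurent conjecture of [LLMP] is false. Take the quiver with arrows*
$$1\rightleftarrows2,\qquad 3\to1\to4\leftarrow5,$$
*the trivial homotopy and trivial coefficients. Mutating successively at*
$$1,2,1,2,1,2,\ 3,4,3,\ 1,2,1,2,1,2,\ 3$$
*produces the cluster variable $x_4/(1+x_5)$. Sign-coherence of $g$-vectors also fails for a suitable initial seed of this pattern.*
2. *All patterns of rank at most two are Laurent. A homotopy on $1\rightleftarrows2\rightleftarrows3$ fails to be Laurent exactly when its group is cyclic with more than two elements.*
3. *Let $G$ be a finitely generated group. All $(Q,H)$ with group $G$ are Laurent if and only if $g^2=1$ for all $g\in G$. No algorithm decides Laurentness from $Q$ and a finite normal generating set of $H$, even when $Q$ has no 2-cycles.*
4. *If $Q$ has at least two arrows $i\to j$ for all $i\ne j$, then the trivial homotopy on $Q$ is Laurent.*

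In part 4, with $n\ge2$, the associated covering loses weak admissibility at the first mutation, so [LLMP, Theorem 5.8] does not apply.

**Theorem D.** *Let $\mathcal C$ be a $\mathbb C$-linear, Hom-finite, 2-Calabi–Yau triangulated category with split idempotents and a basic cluster-tilting object $T$. Suppose the quivers of all cluster-tilting objects reachable from $T$ by mutation have no loops. Then these quivers form a Laurent pattern. For every direct sum $U$ of summands of one such object, and every dimension vector $e$,*

$$\chi\big(\operatorname{Gr}_e\operatorname{Ext}^1_{\mathcal C}(T,U)\big)\ge0.$$

**Related ideas.** When all $B_t$ vanish, (4) is a simple reflection, and condition (c) is the positivity axiom for root systems of Weyl groupoids [HY]. A piecewise-linear rule of the same kind governs single-centered indices in [MPS]. Viewing a seed as a family of vectors in a lattice with a skew form comes from [FG]. For punctured surfaces, Kaufman [Ka] observed that the additional cluster variables are monomials in the usual ones.

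## 2. Identities along an edge

Write $[w]_+=\max(w,0)$ and $y^\alpha=\prod_i y_i^{\alpha_i}$. Fix an edge labelled $k$, and define linear involutions $L_\pm$ by

$$L_\pm e_k=-e_k,\qquad L_+e_i=e_i+p_{ki}e_k,\qquad L_-e_i=e_i+p_{ik}e_k\quad(i\neq k).$$

Both $p_{kj}b_{ik}+p_{ki}b_{kj}$ and $p_{jk}b_{ik}+p_{ik}b_{kj}$ equal $p_{ik}p_{kj}-p_{jk}p_{ki}$. So (1) gives, for either sign,

$$B'=L_\pm^{\mathsf T}BL_\pm.\tag{5}$$

Let $\alpha\notin\mathbb Ze_k$ and $w=\sum_i\alpha_ib_{ik}$. Then (4) says

$$\alpha_k+\alpha'_k=\sum_ip_{ik}\alpha_i-[w]_+=\sum_ip_{ki}\alpha_i-[-w]_+.\tag{6}$$

Together with (3), this gives

$$L_+\alpha'=\alpha+[-w]_+e_k,\qquad (y')^{\alpha'}=y^\alpha\,y_k^{[-w]_+}(1\oplus y_k)^w.\tag{7}$$

Finally, put $\hat y_j=y_j\prod_ix_i^{b_{ij}}$. Then

$$x'_k=\frac{1+\hat y_k}{1\oplus y_k}\;x_k^{-1}\prod_ix_i^{p_{ki}}.\tag{8}$$

Substitute (8) into the definition of $\hat y'_i$, and use $b'_{li}+p_{kl}b_{ik}=b_{li}+p_{ki}b_{lk}$ for $i,l\ne k$. This shows, as in [LLMP, Lemma 5.5], that the $\hat y_i$ satisfy (3) with $\oplus$ replaced by $+$. They therefore also satisfy (7).

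## 3. Laurentness forces the roots to be positive

The implications (d)⇒(a)⇒(b) of Theorem A are immediate. This section proves (b)⇒(c).

**Lemma 3.1.** *Suppose some root is not positive. Then there are a root $\gamma$ and a non-backtracking path $t_0,\dots,t_N$, with edge labels $k_1,\dots,k_N$, such that*

$$\gamma^{t_0}=e_j\text{ for some }j,\qquad \gamma^{t_N}\notin\mathbb N^n,\qquad \gamma^{t_{m-1}}\notin\mathbb Ze_{k_m}\quad(1\le m\le N).$$

*Proof.* Choose a root and a path with the first two properties and with $N$ minimal. Suppose $\gamma^{t_{m-1}}\in\mathbb Ze_{k_m}$. This vector is primitive, and nonnegative by minimality, so it equals $e_{k_m}$. Then $\gamma^{t_m}=e_{k_m}$, and starting at $t_m$ gives a shorter path. ∎

Take such a path, and let $s$ be the neighbour of $t_0$ across the edge labelled $j$. Use principal coefficients at $s$. The elements $x_{i,s},\hat y_{i,s}$ are algebraically independent and generate the ambient field. Put

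$$z=1+\hat y_{j,s},\qquad K=\mathbb Q\big(\mathbf x_s,\ \hat y_{i,s}\ (i\ne j)\big).$$

The ambient field is then $K(z)\subset K((z))$. For $f\neq0$, let $v(f)$ be its order in $z$, and let $\operatorname{lt}(f)\in K^\times z^{\mathbb Z}$ be its lowest term. The valuation $v$ vanishes on $\mathbb P$ and is nonnegative on $\mathbb Q[\mathbf x_s^{\pm1},\mathbf y_s^{\pm1}]$.

**Claim.** *At each vertex $t$ of the path, with $u_i=\operatorname{lt}(\hat y_{i,t})$:*

- (i) $v(x_{i,t})=\gamma^t_i$ *for all $i$;*
- (ii) $\prod_iu_i^{\gamma_i^t}=-1$;
- (iii) *$\mathbb Q(u_1,\dots,u_n)$ has transcendence degree $n-1$ over $\mathbb Q$.*

*Proof.* At $t_0$, statement (i) follows from (8). Moreover $u_j=-1$, and $u_i=\pm\hat y_{i,s}\,z^{b^s_{ij}}$ for $i\ne j$. This gives (ii) and (iii).

Assume the claim at $t$, and let $k$ label the next edge. We first show that $u_k\ne-1$. By Lemma 3.1, $\gamma_i\neq0$ for some $i\neq k$. If $u_k=-1$, then (ii) makes $u_i$ algebraic over the field generated by the $n-2$ elements $u_l$ with $l\ne i,k$. This contradicts (iii).

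By (i), $w:=v(\hat y_k)=\sum_i\gamma_ib_{ik}$. Since $u_k\ne-1$,

$$\operatorname{lt}(1+\hat y_k)=\begin{cases}1&w>0,\\ 1+u_k&w=0,\\ u_k&w<0.\end{cases}$$

In particular $v(1+\hat y_k)=-[-w]_+$, so (8) and (6) give (i) at $t'$.

In all three cases $\hat y_k^{[-w]_+}(1+\hat y_k)^w$ has lowest term $1$. So (7) gives (ii) at $t'$.

Finally, $u'_k=u_k^{-1}$, and $u'_i/u_i\in\mathbb Q(u_k)^\times$ for $i\ne k$. The field in (iii) is therefore unchanged. ∎

At $t_N$, some cluster variable has negative valuation, so (b) fails. This proves (b)⇒(c).

## 4. The ordinary cluster algebra on the roots

Assume that all roots are positive. Fix a vertex $t_0$ and a finite subtree $\mathbb U$ containing it. Let $S$ be a finite set of roots containing every root that takes a standard basis vector as a value on $\mathbb U$. For $t\in\mathbb U$ and $\alpha,\beta\in S$, set

$$\mathbb B^t_{\alpha\beta}=(\alpha^t)^{\mathsf T}B_t\,\beta^t,\qquad Y_{\alpha,t}=\mathbf y_t^{\alpha^t}\in\mathbb P.$$

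The matrix $\mathbb B^t$ is skew-symmetric. To an edge of $\mathbb U$ labelled $k$, assign the unique root $\kappa\in S$ whose value at both ends is $e_k$.

**Theorem 4.1.** *Start at $t_0$ with the ordinary seed consisting of indeterminates $(X_\alpha)_{\alpha\in S}$, coefficients $(Y_{\alpha,t_0})$ and exchange matrix $\mathbb B^{t_0}$. Along each edge of $\mathbb U$, apply Fomin–Zelevinsky mutation at the assigned root. Then the seed at $t$ has coefficients $(Y_{\alpha,t})$ and exchange matrix $\mathbb B^t$.*

*If $(X_{\alpha,t})$ is its cluster, there is an embedding $\iota$ of ambient fields, fixing $\mathbb{ZP}$, such that*

$$\iota(x_{i,t})=\prod_{\alpha\in S}X_{\alpha,t}^{\alpha_i^t}\qquad\text{for all }i\text{ and all }t\in\mathbb U.\tag{9}$$

*Proof.* Fix an edge labelled $k$, with root $\kappa$. If $\alpha\neq\kappa$, then $\alpha^t\notin\mathbb Ze_k$, because $\alpha^t$ is nonnegative and primitive. Thus (6) and (7) apply to $\alpha^t$, with $w=\mathbb B_{\alpha\kappa}$.

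By (5), (7) and $L_+e_k=-e_k$, for $\alpha,\beta\ne\kappa$ we have

$$\mathbb B'_{\alpha\kappa}=-\mathbb B_{\alpha\kappa},\qquad 
\mathbb B'_{\alpha\beta}=\mathbb B_{\alpha\beta}+\mathbb B_{\alpha\kappa}[\mathbb B_{\kappa\beta}]_++[-\mathbb B_{\alpha\kappa}]_+\mathbb B_{\kappa\beta}.$$

Since $Y_\kappa=y_k$, (3) and (7) also give

$$Y'_\kappa=Y_\kappa^{-1},\qquad Y'_\alpha=Y_\alpha Y_\kappa^{[\mathbb B_{\kappa\alpha}]_+}(1\oplus Y_\kappa)^{-\mathbb B_{\kappa\alpha}}.$$

These are the ordinary mutation rules at $\kappa$, which proves the first assertion.

Let $\xi_{i,t}$ be the right side of (9). For $i\ne k$ we have $\kappa_i=0$ and $\alpha'_i=\alpha_i$, so $\xi'_i=\xi_i$. For $i=k$, the ordinary exchange relation and (6) give

$$\begin{aligned}
(1\oplus y_k)\,\xi_k\xi'_k
&=\Big(y_k\prod_{\alpha\ne\kappa}X_\alpha^{[\mathbb B_{\alpha\kappa}]_+}+\prod_{\alpha\neq\kappa}X_\alpha^{[-\mathbb B_{\alpha\kappa}]_+}\Big)\prod_{\alpha\ne\kappa}X_\alpha^{\alpha_k+\alpha'_k}\\
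&=y_k\prod_{\alpha}X_\alpha^{\sum_ip_{ik}\alpha_i}+\prod_\alpha X_\alpha^{\sum_ip_{ki}\alpha_i}\\
&=y_k\prod_i\xi_i^{p_{ik}}+\prod_i\xi_i^{p_{ki}}.
\end{aligned}$$

So the $\xi_{i,t}$ satisfy (2).

Let $\sigma_i\in S$ be the root with $\sigma_i^{t_0}=e_i$. The variable $X_{\sigma_i}$ occurs in $\xi_{j,t_0}$ exactly when $i=j$. Hence the monomials $\xi_{i,t_0}$ are algebraically independent. The assignment $x_{i,t_0}\mapsto\xi_{i,t_0}$ defines $\iota$, and (9) follows by induction along $\mathbb U$. ∎

For example, a single 2-cycle has roots $e_1,e_2,e_1+e_2$. The theorem writes $x_1=X_1X_{12}$ and $x_2=X_2X_{12}$ in a cluster algebra of type $A_1^3$.

**Proof of (c)⇒(d).** Let $\rho:\mathbb{ZP}[X_\alpha^{\pm1}]\to\mathbb{ZP}[\mathbf x_{t_0}^{\pm1}]$ send $X_{\sigma_i}$ to $x_{i,t_0}$, and all other $X_\alpha$ to $1$.

By the Laurent and positivity theorems for skew-symmetric cluster algebras [FZ1, LS], every $X_{\alpha,t}$ is a Laurent polynomial with coefficients in $\mathbb{NP}$. The exponents in (9) are nonnegative, so the same holds for $\xi_{i,t}$. The elements $\rho(\xi_{i,t})$ satisfy (2) and have initial values $x_{i,t_0}$. Therefore

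$$x_{i,t}=\rho(\xi_{i,t})\in\mathbb{NP}[\mathbf x_{t_0}^{\pm1}].$$

Since $t_0$ and $\mathbb U$ were arbitrary, Theorem A is proved. ∎

**Remark.** A Laurent pattern is determined by $B_t$ and the set $R_t$ of root values at one vertex. Indeed, put $m=\min(p_{jk},p_{kj})$. The edge labelled $k$ sends $e_j+re_k$ to $e_j+(m-r)e_k$, so

$$m=\max\{r:e_j+re_k\in R_t\}.$$

Thus $(B_t,R_t)$ determines $Q_t$, and then the corresponding pair at each neighbour.

## 5. Proof of Theorem B

Use principal coefficients at $t_0$, and write $x,y,\hat y$ for the initial data. We need the following facts about the ordinary cluster algebra of Theorem 4.1.

- A cluster monomial has the form $X^{\mathbf g}\,\mathbb F(\hat Y)/\mathbb F|_{\mathbb P}(Y)$, where $\hat Y_\beta=Y_\beta\prod_\alpha X_\alpha^{\mathbb B_{\alpha\beta}}$ at $t_0$ [FZ4, Corollary 6.3].
- The coefficients of $\mathbb F$ are the numbers $\chi(\operatorname{Gr}_{\mathbf e}M)$, for a module $M$ over the Jacobian algebra of a generic potential on the quiver of $\mathbb B^{t_0}$ [DWZ, Theorem 5.1 and Proposition 3.2].
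- The vector $\mathbf g$ determines the cluster monomial. In each coordinate, the $\mathbf g$-vectors of one cluster are all nonnegative or all nonpositive [DWZ, Theorem 1.7].

**Part 1.** Let $u$ be a cluster monomial at $t\in\mathbb U$. By (9), $\iota(u)$ is an ordinary cluster monomial. Let $\mathbf g,\mathbb F,M$ be its data.

The polynomial $\mathbb F$ has nonnegative coefficients and constant term $1$, and each $Y_{\alpha,t_0}$ has nonnegative exponents. Hence $\mathbb F|_{\mathbb P}(Y)=1$. The definition of $\mathbb B$ gives $\hat Y_\beta=\iota(\hat y^{\beta^{t_0}})$. Applying $\rho$, we obtain

$$u=x^g\sum_{\mathbf e\in\mathbb N^S}\chi(\operatorname{Gr}_{\mathbf e}M)\;\hat y^{\,\sum_\alpha\mathbf e_\alpha\alpha^{t_0}},\qquad g_j=\mathbf g_{\sigma_j}.\tag{10}$$

Only $\mathbf e=0$ contributes to the constant term, which is therefore $1$. The $\hat y_j$ have degree zero in the grading of [LLMP, §5], so $g$ is the $g$-vector defined there.

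**Part 2.** The $j$-th coordinate of the $g$-vector $g_{i,t}$ of $x_{i,t}$ is

$$\sum_\alpha\alpha_i^t\,\mathbf g(X_{\alpha,t})_{\sigma_j}.$$

The weights $\alpha_i^t$ are nonnegative, so sign-coherence follows from the ordinary case.

Write $y_{k,t}=y^{c_{k,t}}$. The two coefficients in (2) are $y^{[c_{k,t}]_+}$ and $y^{[-c_{k,t}]_+}$. Set $y=0$ in (2). By (10), the left side becomes one monomial with coefficient $1$. So exactly one of $[c_{k,t}]_+$ and $[-c_{k,t}]_+$ vanishes, and $c_{k,t}$ has a sign $\epsilon\in\{+,-\}$.

Let $\Gamma_t$ and $C_t$ be the matrices with columns $g_{i,t}$ and $c_{i,t}$. The same specialization of (2), and the rule (3), give

$$\Gamma_{t'}=\Gamma_tL_\epsilon^{\mathsf T},\qquad C_{t'}=C_tL_\epsilon.\tag{11}$$

By induction and (5),

$$\Gamma_t^{\mathsf T}C_t=I,\qquad B_t=C_t^{\mathsf T}B_{t_0}C_t.\tag{12}$$

**Part 3.** Applying $\iota$ to (10) gives $\iota(x^g)=X^{\mathbf g}$. So $g$ determines $\mathbf g$, hence $\iota(u)$, hence $u$. Here we choose $\mathbb U$ to contain all the clusters being compared. Linear independence follows by taking the terms of lowest total degree in $y$ in a putative relation.

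**Part 4.** Suppose the clusters at $s$ and $t$ agree after relabelling. By (12), their coefficients and their matrices $B$ agree. Fix $k$ and put

$$\delta_i=p^s_{ik}-p^t_{ik}=p^s_{ki}-p^t_{ki}.$$

The variables obtained by mutating at $k$ satisfy $x'_{k,s}=x'_{k,t}\prod_ix_{i,t}^{\delta_i}$.

If $\delta_j<0$, mutate from $t$ at $k$ and then at $j$. In the resulting cluster, $x'_{k,s}$ is a Laurent monomial times a negative power of an exchange binomial. This binomial is not a unit of the Laurent ring, since it equals $2$ when all variables are $1$. This contradicts Laurentness. By symmetry in $s$ and $t$, every $\delta_j$ vanishes. ∎

## 6. Quivers with homotopies

We restate [LLMP, Definitions 3.8–3.10] using labels. Label the arrows of $Q$ by elements of a group. The label of a walk is the product of its labels, with inverses for arrows traversed backwards. Require that no oriented 2-cycle has label $1$. The closed walks with label $1$ form a reduced homotopy $H$, and every reduced homotopy arises in this way.

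Mutation at $k$ has three steps:

1. For each path $i\to k\to j$ with $i\ne j$, add an arrow $i\to j$ carrying the label of that path.
2. Reverse the arrows at $k$ and invert their labels.
3. Delete 2-cycles with label $1$ until none remain.

This is an involution and preserves the group of $(Q,H)$ [LLMP, Proposition 3.18 and Remark 3.13]. It defines a pattern.

If every element of the group has square $1$, the pattern is Laurent [LLMP, Proposition 3.26 and Theorem 5.8]. We call this the *exponent-two case*.

### 6.1. Proof of Theorem C(1)

Fix a group element $g$ with $g^2\ne1$. Write $i\xrightarrow{m}j$ for an arrow labelled $g^m$. Let $\eta$ be the mutation sequence $1,2,1,2,1,2$.

**Lemma 6.1.** *Suppose the only arrows incident to $1$ or $2$ are*

$$1\xrightarrow{0}2\xrightarrow{1}1,\qquad 3\xrightarrow{a}1\xrightarrow{b}4.$$

*Then $\eta$ replaces $(a,b)$ by $(a+1,b+1)$ and adds arrows $3\xrightarrow{a+b}4$ and $4\xrightarrow{-a-b-2}3$, subject to cancellation. It changes nothing else in the quiver. It fixes all $x_i$ and $y_i$, for any semifield.*

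*Proof.* The 2-cycle is $1\xrightarrow{-1}2\xrightarrow{0}1$ after an odd number of steps, and has its original labels after an even number. The other arrows incident to $1$ or $2$ are as follows.

| After step | Arrows at $3$ | Arrows at $4$ | Arrow added between $3$ and $4$ |
|---|---|---|---|
| 1 | $1\xrightarrow{-a}3\xrightarrow{a}2$ | $2\xrightarrow{b+1}4\xrightarrow{-b}1$ | $3\xrightarrow{a+b}4$ |
| 2 | $2\xrightarrow{-a}3$ | $4\xrightarrow{-b-1}2$ | $3\xrightarrow{a+b+1}4$ |
| 3 | unchanged | unchanged | none |
| 4 | $1\xrightarrow{-a-1}3\xrightarrow{a}2$ | $2\xrightarrow{b+1}4\xrightarrow{-b-1}1$ | $4\xrightarrow{-a-b-1}3$ |
| 5 | $3\xrightarrow{a+1}1$ | $1\xrightarrow{b+1}4$ | $4\xrightarrow{-a-b-2}3$ |
| 6 | unchanged | unchanged | none |

The arrows added at steps 2 and 4 cancel. This proves the statement about the quiver.

By (3), the coefficients at the mutated vertices are successively

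$$y_1,\quad y_1y_2,\quad y_2,\quad y_1^{-1},\quad (y_1y_2)^{-1},\quad y_2^{-1},$$

and $(y_1,y_2)$ returns to itself. Thus at step $m+3$ the mutated vertex has the inverse coefficient and the reversed arrows, compared with step $m$. These two steps multiply $y_3$ by mutually inverse factors, and likewise $y_4$.

Put $z_0=x_1$ and $z_1=x_2$, and let $z_{m+1}$ be the variable produced at step $m$. The exchange relations have the form $z_{m-1}z_{m+1}=\phi_mz_m$, and the same comparison gives $\phi_{m+3}=\phi_m$. Hence $z_{m-1}z_{m+2}=\phi_m\phi_{m+1}$, which yields $z_6=z_0$ and $z_7=z_1$. ∎

In the quiver of Theorem C(1), label $2\to1$ by $g$ and all other arrows by the identity. When $g$ has infinite order, this is the trivial homotopy. With trivial coefficients, the stated mutation sequence gives the following.

| Mutation | Resulting arrows, apart from $1\rightleftarrows2$ | New variable |
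|---|---|---|
| $\eta$ | $3\xrightarrow{1}1\xrightarrow{1}4,\quad 3\xrightarrow{0}4\xrightarrow{-2}3,\quad 5\xrightarrow{0}4$ | none |
| $\mu_3$ | $1\xrightarrow{-1}3,\quad 3\xrightarrow{2}4\xrightarrow{0}3,\quad 5\xrightarrow{0}4$ | $x_4(1+x_1)/x_3$ |
| $\mu_4$ | $1\xrightarrow{-1}3,\quad 3\xrightarrow{0}4\xrightarrow{-2}3,\quad 4\xrightarrow{0}5\xrightarrow{0}3$ | $(1+x_1)(1+x_5)/x_3$ |
| $\mu_3$ | $3\xrightarrow{1}1\xrightarrow{-1}4,\quad 3\xrightarrow{2}4\xrightarrow{0}3,\quad 3\xrightarrow{0}5$ | $(1+x_5)(1+x_1x_5)/x_4$ |
| $\eta$ | $3\xrightarrow{2}1\xrightarrow{0}4,\quad 3\xrightarrow{0}5$ | none |

The first $\eta$ creates a 2-cycle between $3$ and $4$, which survives because $g^2\ne1$. The second $\eta$ removes it. The final mutation at $3$ produces

$$\frac{1+x_1x_5}{(1+x_5)(1+x_1x_5)/x_4}=\frac{x_4}{1+x_5}.$$

For sign-coherence, let $s$ be reached from the initial vertex by $\eta$ followed by $\mu_3$, and let $t$ be reached by $\mu_3$ alone. By Lemma 6.1, for any coefficients,

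$$x_{3,t}=x_{3,s}/x_{4,s},\qquad x_{4,t}=x_{4,s}.$$

With principal coefficients at $s$, these two members of one cluster have $g$-vectors $e_3-e_4$ and $e_4$. ∎

### 6.2. Proof of Theorem C(2)

**Lemma 6.2.** *A pattern with $p^t_{ij}\ge2$ for all $t$ and all $i\ne j$ is Laurent.*

*Proof.* Otherwise take a path as in Lemma 3.1, and put $k_0=j$. We show by induction that $\gamma^{t_m}$ is nonnegative and that its $k_m$-th coordinate is maximal. This holds for $m=0$. Since $k_{m+1}\neq k_m$, the next step replaces $\gamma_{k_{m+1}}$ by a number at least

$$2\gamma_{k_m}-\gamma_{k_{m+1}}\ge\gamma_{k_m}.$$

This completes the induction and contradicts $\gamma^{t_N}\notin\mathbb N^n$. ∎

Rank one is trivial. In rank two, $m=\min(p_{12},p_{21})$ is constant. The root values are $e_1,e_2$ if $m=0$, and $e_1,e_2,e_1+e_2$ if $m=1$. Lemma 6.2 covers $m\ge2$.

Now consider the double path $1\rightleftarrows2\rightleftarrows3$, with group $G$. The labels $a,b$ of its 2-cycles, based at the middle vertex, are nontrivial and generate $G$. The mutation rule gives three facts.

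- Mutation at an end gives a double path, with one of $a,b$ inverted.
- Mutation at the middle gives a double path if $ab=1$. Otherwise it gives a double triangle. Its 2-cycles have labels conjugate to $a^{-1},b^{-1},ab$, and both its oriented 3-cycles have label $1$.
- Mutation of such a triangle at any vertex deletes the opposite 2-cycle and inverts the labels of the other two.

*Suppose $G$ is not cyclic.* Then $ab=1$ never occurs. At a triangle, consider the seven nonzero $0/1$ vectors. At a double path, with the middle coordinate written second, consider

$$100,\quad010,\quad001,\quad110,\quad011,\quad111,\quad121.$$

The edge maps carry these sets to one another, and each set contains the standard basis. So all roots are positive.

*Suppose $G$ is cyclic.* Order two is the exponent-two case, so assume $|G|>2$ and write $G$ additively. Choose a double path in the pattern, and integer representatives of $a,b$, with $|a|+|b|$ minimal. By end mutations and symmetry, we may assume $0<a\le-b$.

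If $a+b\neq0$ in $G$, passing through a triangle gives the smaller pair $(a,-a-b)$. Hence $a+b=0$ in $G$. So $a$ generates $G$, and $2a\ne0$.

Call this vertex $t$, and number the middle of its quiver $2$. The quivers at $\mu_2t$, $t$ and $\mu_1t$ are double paths, while the quiver at $\mu_2\mu_1t$ is a triangle. At that triangle, $(1,0,1)$ is a root value, being the image of $e_3$ across edge $1$. Following this root through $t$ gives

$$(1,0,1)\overset{2}{\longmapsto}(1,2,1)\overset{1}{\longmapsto}(1,2,1)\overset{2}{\longmapsto}(1,0,1)\overset{1}{\longmapsto}(-1,0,1).$$

By Theorem A, the pattern is not Laurent. ∎

In particular, Example 3.16 of [LLMP], whose group is $\mathbb Z$, is not Laurent.

### 6.3. Proof of Theorem C(3)

One direction of the first assertion is the exponent-two case. Conversely, suppose $g\in G$ and $g^2\ne1$. To the quiver of §6.1, add a vertex $6$ and arrows $6\to5$ labelled by the identity and by generators of $G$. The group is now $G$, and the computation in §6.1 is unaffected.

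For undecidability, first note that Laurentness passes to full subquivers. Indeed, mutation commutes with restriction. A root value of the restricted pattern, extended by zeros, is a root value of the whole pattern.

Let $G$ be given by a finite presentation with generators $g_1,\dots,g_r$. For each word $h$ of the form $g_i$ or $g_ig_j$, take a copy of the quiver of Theorem C(1), with $2\to1$ replaced by a path $2\to0\to1$. Join one new vertex by an arrow to vertex $5$ of each copy. Label each arrow $2\to0$ by its word $h$, and all other arrows by the identity.

This quiver has no 2-cycles. Its fundamental group is free on the triangles. The homotopy is normally generated by the relators of $G$ and the relations expressing each $h$ in the generators. So $(Q,H)$ is computable from the presentation and has group $G$.

If $h^2=1$ for every listed $h$, then the generators commute and have square $1$. This is the exponent-two case. If $h^2\neq1$ for some $h$, mutate at $0$ in that copy. The example of §6.1 then appears as a full subquiver.

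Thus the pattern is Laurent exactly when $G$ has exponent at most two. This is a Markov property: the trivial group has it, and $\mathbb Z$ embeds in no group that has it. Markov properties are undecidable from finite presentations, by the Adian–Rabin theorem [Ra]. ∎

### 6.4. Proof of Theorem C(4)

The trivial homotopy is obtained by labelling each arrow by itself in the free group on the arrows of $Q$. Place $Q$ at $t_0$. At a vertex $t$, let $W_{ij}$ be the multiset of reduced words labelling the arrows $i\to j$. Since no 2-cycle has label $1$, we have $W_{ij}\cap W_{ji}^{-1}=\varnothing$.

We prove by induction on the distance from $t_0$ that there are positive integers $\ell_{ij}=\ell_{ji}$, for $i\neq j$, with two properties.

- (I) Every word in $W_{ij}$ has length at most $\ell_{ij}$. There are two words of length $\ell_{ij}$ in $W_{ij}$ with different first letters and different last letters.
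- (II) For distinct $i,j,k$, we have $\ell_{ij}<\ell_{ik}+\ell_{kj}$, unless $k$ labels the edge from $t$ towards $t_0$.

At $t_0$, take all $\ell_{ij}=1$. Now mutate at $k$, moving away from $t_0$, and set

$$\ell'_{ik}=\ell_{ik},\qquad \ell'_{ij}=\ell_{ik}+\ell_{kj}\quad(i,j\neq k).$$

Property (I) persists for arrows at $k$, since their labels are inverted. For $i,j\neq k$, the length bound follows from (II).

Choose $u_1,u_2\in W_{ik}$ and $v_1,v_2\in W_{kj}$ as in (I). Each $u_a$ has cancellation against at most one $v_b$, and each $v_b$ against at most one $u_a$. After possibly exchanging $v_1$ and $v_2$, both $u_1v_1$ and $u_2v_2$ are therefore reduced. They have length $\ell'_{ij}$, different first letters and different last letters.

Neither of the corresponding arrows is deleted. By (II), $u_av_a$ is too long to be inverse to a word in $W_{ji}$. If $u_av_a=(vu)^{-1}$ with $v\in W_{jk}$ and $u\in W_{ki}$, then the length bounds force $u_a=u^{-1}$. This contradicts $W_{ik}\cap W_{ki}^{-1}=\varnothing$. So (I) holds at $t'$.

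Put $\lambda_k=0$ and $\lambda_i=\ell_{ik}$ for $i\ne k$. Then $\ell'_{ij}=\lambda_i+\lambda_j$ for all $i\neq j$. For distinct $i,j,h$ with $h\ne k$,

$$\ell'_{ih}+\ell'_{hj}-\ell'_{ij}=2\lambda_h>0.$$

This is (II) at $t'$. Finally, (I) gives $p_{ij}^t\ge2$ everywhere, so Lemma 6.2 applies. ∎

## 7. Proof of Theorem D

We show that Palu's characters, with principal coefficients, satisfy (2), and then apply Theorem A. The duality of $g$- and $c$-vectors used here is known in greater generality [GP]. We include the short argument we need.

**Exchange triangles.** Mutation [IY] attaches a cluster-tilting object to each $t\in\mathbb T_n$. Write the object at $t$ as $\bigoplus_iU_i$. Let $p_{ij}$ be the dimension of the space of irreducible maps $U_i\to U_j$ in its additive closure. There are non-split exchange triangles

$$U_k^*\to E\to U_k\xrightarrow{\ \varepsilon\ }\Sigma U_k^*,\qquad U_k\to E'\to U_k^*\xrightarrow{\ \varepsilon'\ }\Sigma U_k.$$

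Their first two maps are minimal approximations by the summands $U_i$ with $i\neq k$.

Since there is no loop at $k$, every radical endomorphism of $U_k$ factors through those summands. Hence

$$E=\bigoplus_iU_i^{p_{ik}},\qquad E'=\bigoplus_iU_i^{p_{ki}},\qquad\dim\mathcal C(U_k,\Sigma U_k^*)=1.$$

The same triangles serve at $t'$, so $p'_{ik}=p_{ki}$ and $p'_{ki}=p_{ik}$.

**Palu's results.** Fix an arbitrary vertex $t_0$. In this proof $T$ denotes its object, and $\Phi=\mathcal C(T,-)$. We use three facts from [Pa].

- (P1) The functor $\Phi:\mathcal C\to\operatorname{mod}\operatorname{End}(T)$ is full. Every $X$ lies in a triangle $T^1\to T^0\to X\to\Sigma T^1$ with $T^0,T^1\in\operatorname{add}T$. The index $\operatorname{ind}X=[T^0]-[T^1]\in\mathbb Z^n$ is well defined (§§1–2).
- (P2) There is a linear map $\beta:\mathbb Z^n\to\mathbb Z^n$ such that every triangle $X\to Y\to Z\xrightarrow{\delta}\Sigma X$ satisfies $\operatorname{ind}Y=\operatorname{ind}X+\operatorname{ind}Z+\beta(\underline{\dim}\operatorname{im}\Phi\delta)$ (Proposition 2.2 and §3.1).
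- (P3) Suppose $\dim\mathcal C(L,\Sigma M)=1$, with non-split triangles $M\to D\to L$ and $L\to D'\to M$. For submodules $A\subseteq\Phi M$ and $A'\subseteq\Phi L$, exactly one of the following exists: a submodule of $\Phi D$ with preimage $A$ and image $A'$, or a submodule of $\Phi D'$ with preimage $A'$ and image $A$. The submodules in question form an affine space (Proposition 4.3 and §§4–5).

Put

$$F_X=\sum_e\chi(\operatorname{Gr}_e\Phi\Sigma X)\,y^e,\qquad a=\underline{\dim}\operatorname{im}\Phi\varepsilon,\qquad a'=\underline{\dim}\operatorname{im}\Phi\varepsilon'.$$

The polynomial $F_X$ has constant term $1$ and is multiplicative on direct sums.

Apply (P3) to the suspended exchange triangles. The kernel of $\Phi\Sigma U_k^*\to\Phi\Sigma E$ has dimension vector $a$. So if a submodule of $\Phi\Sigma E$ has dimension vector $e$, those of its preimage and image sum to $e+a$. The same holds for $E'$ and $a'$. Taking Euler characteristics gives

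$$F_{U_k}F_{U_k^*}=y^aF_E+y^{a'}F_{E'}.\tag{13}$$

Comparing constant terms shows that exactly one of $a,a'$ is zero. Set $c_k=a-a'$, $g_i=\operatorname{ind}U_i$ and $g_k^*=\operatorname{ind}U_k^*$. By (P2),

$$g_k+g_k^*=\operatorname{ind}E-\beta a=\operatorname{ind}E'-\beta a'.\tag{14}$$

**Duality.** For any object $X$ and module $V$,

$$\operatorname{ind}X\cdot\underline{\dim}\,V=\dim\operatorname{Hom}(\Phi X,V)-\dim\operatorname{Hom}(V,\Phi\Sigma X).\tag{15}$$

To see this, use the exact sequences

$$\Phi T^1\to\Phi T^0\to\Phi X\to0,\qquad 0\to\Phi\Sigma X\to\Phi\Sigma^2T^1\to\Phi\Sigma^2T^0.$$

By the 2-Calabi–Yau property, $\operatorname{Hom}(V,\Phi\Sigma^2T^j)$ is naturally dual to $\operatorname{Hom}(\Phi T^j,V)$. The two terms on the right of (15) are therefore the dimensions of the kernel and cokernel of $\operatorname{Hom}(\Phi T^0,V)\to\operatorname{Hom}(\Phi T^1,V)$. This proves (15).

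Suppose $a\ne0$, and take $V=\operatorname{im}\Phi\varepsilon$. This is a nonzero quotient of $\Phi U_k$ and a submodule of $\Phi\Sigma U_k^*$. We have $\mathcal C(U_k,\Sigma U_i)=0$ and $\dim\mathcal C(U_i,\Sigma U_k^*)=\delta_{ik}$. Since $\Phi$ is full,

$$\operatorname{Hom}(V,\Phi\Sigma U_i)=0,\qquad \dim\operatorname{Hom}(\Phi U_i,V)=\delta_{ik}.$$

By (15), $g_i\cdot c_k=\delta_{ik}$.

If instead $a'\neq0$, the same argument gives $g_i\cdot a'=0$ for $i\ne k$, and $g_k^*\cdot a'=1$. Then (14), with $a=0$, gives $g_k\cdot a'=-1$. Again $g_i\cdot c_k=\delta_{ik}$.

**Identification with the pattern.** Let $\epsilon$ be the sign of $c_k$. Equation (14) gives the first recursion in (11), and duality gives the second. Equation (14) also gives

$$\beta c_k=\operatorname{ind}E-\operatorname{ind}E'=\sum_ib_{ik}g_i.$$

At $t_0$ we have $g_i=c_i=e_i$, so $\beta=B_{t_0}$. Hence $B_t=C_t^{\mathsf T}B_{t_0}C_t$ for all $t$.

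For a neighbour $t'$ of $t_0$, this reads $B_{t'}=L_+^{\mathsf T}B_{t_0}L_+$, which gives the remaining condition in (1). Since $t_0$ was arbitrary, the quivers form a pattern. By (11), the monomials $y^{c_k}$ are its principal coefficients with initial vertex $t_0$. The two coefficients in (2) are therefore $y^a$ and $y^{a'}$.

Substitute $\hat y$ into (13), multiply by $x^{g_k+g_k^*}$, and use (14) with $\hat y^a=y^ax^{\beta a}$. The result says that the Laurent polynomials

$$x^{\operatorname{ind}U_i}F_{U_i}(\hat y)$$

satisfy (2). They have the correct initial values, so they are the cluster variables.

This holds for every $t_0$, which is condition (b) of Theorem A. The pattern is therefore Laurent, and condition (d) shows that each $F_{U_i}$ has nonnegative coefficients. Multiplicativity gives the assertion for direct sums. ∎

In particular, no category as in Theorem D realizes the non-Laurent homotopy patterns of Theorem C.
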